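\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\EZ}{\mathbb{Z}}
\renewcommand{\Pr}{\mathbb{P}}

\title[A linear inequality for colouring triangle-free graphs]{A linear inequality for colouring triangle-free graphs from local lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Davies, de Joannis de Verclos, Kang and Pirot on list and correspondence colouring of triangle-free graphs with local list sizes. It rests on one linear inequality between the number of colourings of a graph and those of its vertex-deleted subgraphs. This inequality replaces the probabilistic estimates in the counting proofs of Hurley and Pirot and of Martinsson. It also shows that the companion theorem on fractional colouring holds for ordinary colouring. A further argument lowers the minimum list size from a power of $\log\Delta$ to a power of $\log\log\Delta$.
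\end{abstract}

\maketitle

\section{Introduction}

Excluding triangles saves a logarithmic factor in the number of colours that a graph needs. Johansson~\cite{Joh96} bounded the list chromatic number of triangle-free graphs of maximum degree $\Delta$ by $O(\Delta/\log\Delta)$. Molloy~\cite{Mol19} sharpened this to $(1+o(1))\Delta/\log\Delta$, and Bernshteyn~\cite{Ber19} carried Molloy's bound over to correspondence colouring.

Following work of Bonamy, Kelly, Nelson and Postle~\cite{BKNP22}, Davies, de Joannis de Verclos, Kang and Pirot showed that the list of a vertex need only be long in terms of its own degree, down to a polylogarithmic cutoff. Our aim is a simpler proof of their theorem.

\begin{theorem}[\cite{DJKP20}]\label{thm:list}
Given $\eps>0$, the following holds for all sufficiently large $\Delta$, with $\delta=(192\log\Delta)^{2/\eps}$. Suppose that $G$ is a triangle-free graph of maximum degree $\Delta$, and that every vertex $v$ has a list $L(v)$ with
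\[
|L(v)|\ge(1+\eps)\frac{D(v)}{\log D(v)},\qquad\text{where } D(v)=\max\{\deg(v),\delta\}.
\]
Then $G$ has a proper colouring from these lists. The same is true for correspondence colouring.
\end{theorem}

\noindent
In~\cite{DJKP20} the condition is written with the larger of $\deg(v)/\log\deg(v)$ and $\delta/\log\delta$, which is at least $D(v)/\log D(v)$.

Write $Z(G)$ for the number of colourings of $G$ from the given lists. Our main observation is that, for every vertex $v$ of a triangle-free graph $G$ and every $t>0$,
\begin{equation}\label{eq:main}
e^t\,Z(G)\ \ge\ \Big(|L(v)|-\frac{\deg(v)}{t}\Big)Z(G-v)-\sum_{u\in N(v)}Z(G-v-u).
\end{equation}
Nothing is assumed here about degrees or list sizes. Since~\eqref{eq:main} is linear, it can be checked separately for each colouring of the vertices not adjacent or equal to $v$. What is then left of the graph is a star, and for a star the inequality comes down to $(1-p)(1+p)=1-p^2$. A one-step induction turns~\eqref{eq:main} into a colouring theorem.

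Let us compare this with earlier proofs. The one in~\cite{DJKP20} adapts Bernshteyn's argument, and uses a random partial colouring, Chernoff bounds under negative correlation, and two applications of the Lov\'asz Local Lemma. The simplest approach we know of, and the closest to ours, is that of Hurley and Pirot~\cite{HP21,HP23}. Their theorem allows some triangles, which we do not, and as stated it gives Theorem~\ref{thm:list} with a higher power of $\log\Delta$ for $\delta$. Martinsson~\cite{Mar21} shortened their argument in the case of the chromatic number of triangle-free graphs. These proofs, like the independent one of Bernshteyn, Brazelton, Cao and Kang~\cite{BBCK23}, use Rosenfeld's counting method~\cite{Ros20}; see also~\cite{WW22}.

We take from Hurley and Pirot the induction hypothesis $Z(G)\ge\ell\,Z(G-v)$, and from Molloy the idea of fixing the colouring outside a neighbourhood. The simplification is in the induction step, where all the work lies. In~\cite{HP21,HP23,Mar21} one takes a random colouring of $G-v$, chooses a threshold for a neighbour's list to count as short, and proves a tail bound for short lists. One then exposes the colours of the neighbours with short lists, and proves a coupon-collector estimate for the others by convexity. That estimate is non-linear in the random number of short lists, so a further appeal to Jensen's or Markov's inequality is needed to average it. The proof of~\eqref{eq:main} has none of these steps. All neighbours are treated alike, and the single error term is itself a number of colourings, to which the induction hypothesis applies directly.

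The same inequality yields the second theorem of~\cite{DJKP20}, which was proved there by a different method, using the hard-core model and a greedy algorithm. That theorem provides a fractional colouring, and we obtain an ordinary one.

\begin{theorem}\label{thm:small}
For every $\eps>0$ there is $\delta$ such that every triangle-free graph $G$ has a proper colouring $c:V(G)\to\EZ^+$ with
\[
c(v)\le(1+\eps)\frac{D(v)}{\log D(v)}\quad\text{for all } v,\qquad\text{where } D(v)=\max\{\deg(v),\delta\}.
\]
\end{theorem}

\noindent
Giving $v$ the interval $[c(v)-1,c(v))$ recovers~\cite[Thm.~2]{DJKP20}.

The range of $\eps$ in Theorem~\ref{thm:list} deserves a comment. The proof in~\cite{DJKP20} is for $0<\eps<1$, and this is exactly the range that~\eqref{eq:main} covers. Larger values are not a formal consequence, because $\delta$ decreases as $\eps$ grows, and we know of no earlier proof for them. To establish the statement for every $\eps>0$, we add a short probabilistic argument, which gives considerably more.

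\begin{theorem}\label{thm:loglog}
For every $\eps>0$ and $K>1+1/\eps$, Theorem~\ref{thm:list} holds with $\delta=(\log\log\Delta)^K$.
\end{theorem}

\noindent
The problem of finding the best cutoff was raised by Davies, Kang, Pirot and Sereni~\cite{DKPS20}. A construction in~\cite{DJKP20} shows that it must tend to infinity with $\Delta$.

\subsection{Structure of the paper}

Section~\ref{sec:linear} contains the proof of~\eqref{eq:main}, and Section~\ref{sec:list} deduces Theorem~\ref{thm:list} for $0<\eps<1$. These two sections are the whole of our replacement for the earlier proofs. The others go beyond what was proved in~\cite{DJKP20}. We prove Theorem~\ref{thm:small} in Section~\ref{sec:small}, and Theorem~\ref{thm:loglog}, hence also Theorem~\ref{thm:list} for $\eps\ge1$, in Section~\ref{sec:loglog}. No outside result is used.

\subsection{Notation and preliminaries}

Graphs are finite and logarithms are natural. The neighbourhood of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$.

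We work throughout with correspondence colouring, introduced by Dvo\v{r}\'ak and Postle~\cite{DP18}, as this costs nothing. Each vertex $v$ of $G$ has a finite list $L(v)$, and each edge $uv$ carries a matching, not necessarily perfect, between $L(u)$ and $L(v)$. Matched colours are said to \emph{clash}. List colouring is the case where two colours clash exactly when they are equal.

Induced subgraphs inherit the lists and matchings. A \emph{colouring} of an induced subgraph $H$ selects a colour from the list of each vertex of $H$, with no clash on any edge of $H$. We write $Z(H)$ for the number of colourings of $H$, so $Z(H)=1$ if $H$ has no vertices. Given a colouring of $H$ and a vertex $u\notin V(H)$, a colour in $L(u)$ is \emph{available} if it does not clash with the colour of any neighbour of $u$ in $H$.

\section{A linear counting inequality}
\label{sec:linear}

For all $t>0$ and $p_1,\dots,p_d\in[0,1]$ we have
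\begin{equation}\label{eq:product}
e^t\prod_i(1-p_i)\ \ge\ 1-\frac1t\sum_i p_i-\sum_i p_i^2.
\end{equation}
Indeed, if $\sum_ip_i\ge t$ then the right-hand side is at most $0$. Otherwise $e^t\ge\prod_i(1+p_i)$, so the left-hand side is at least $\prod_i(1-p_i^2)\ge1-\sum_ip_i^2$.

\begin{lemma}\label{lem:linear}
Inequality~\eqref{eq:main} holds for every triangle-free graph $G$, every $v\in V(G)$ and every $t>0$.
\end{lemma}

\begin{proof}
Every colouring counted in~\eqref{eq:main} restricts to a colouring of $G-N[v]$. So it suffices to fix a colouring $c$ of $G-N[v]$ and prove~\eqref{eq:main} counting only extensions of $c$.

For $u\in N(v)$, let $m_u$ be the number of colours that $c$ leaves available at $u$. Since $N(v)$ is independent, $c$ has $M=\prod_u m_u$ extensions to $G-v$. If $M=0$ then the right-hand side is at most $0$, so assume $M>0$. Then $c$ has $M/m_u$ extensions to $G-v-u$.

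For $x\in L(v)$, let $p_{ux}$ be the proportion of the colours available at $u$ that clash with $x$, and put $q_x=\prod_u(1-p_{ux})$. Then $c$ has $M\sum_xq_x$ extensions to $G$. The clashes on $uv$ form a matching, so $p_{ux}\in\{0,1/m_u\}$ and $\sum_xp_{ux}\le1$, whence $\sum_xp_{ux}^2\le1/m_u$. Summing~\eqref{eq:product} over $x\in L(v)$ therefore gives
\begin{equation}\label{eq:star}
e^t\sum_{x\in L(v)}q_x\ \ge\ |L(v)|-\frac{\deg(v)}{t}-\sum_{u\in N(v)}\frac1{m_u}.
\end{equation}
Multiplying by $M$ completes the proof.
\end{proof}

Multiplication by $\prod_i(1+p_i)$ is the textbook way to prove $(1-z/n)^n\ge e^{-z}(1-z^2/n)$. The general plan of seeking a linear inequality that holds whatever happens outside a neighbourhood is familiar from the local occupancy method for the hard-core model~\cite{DJKP20,DKPS20}.

\section{Colouring from local lists}
\label{sec:list}

Inequality~\eqref{eq:main} has the shape of the recurrence for the matching polynomial, and the following induction is the one that Heilmann and Lieb~\cite{HL72} used to bound the zeros of that polynomial.

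\begin{lemma}\label{lem:criterion}
Let $G$ be triangle-free, and suppose that $t,\ell:V(G)\to(0,\infty)$ satisfy
\begin{equation}\label{eq:criterion}
|L(v)|\ \ge\ \frac{\deg(v)}{t(v)}+e^{t(v)}\ell(v)+\sum_{u\in N(v)}\frac1{\ell(u)}
\end{equation}
for all $v\in V(G)$. Then $Z(G)\ge\prod_v\ell(v)>0$.
\end{lemma}

\begin{proof}
It is enough to show that $Z(H)\ge\ell(v)Z(H-v)$ for all induced subgraphs $H$ and all $v\in V(H)$. By induction on $|V(H)|$, we have $Z(H-v-u)\le Z(H-v)/\ell(u)$ for each $u\in N_H(v)$. Now Lemma~\ref{lem:linear} and~\eqref{eq:criterion} give
\begin{align*}
e^{t(v)}Z(H)&\ge\Big(|L(v)|-\frac{\deg_H(v)}{t(v)}-\sum_{u\in N_H(v)}\frac1{\ell(u)}\Big)Z(H-v)\\
&\ge e^{t(v)}\ell(v)Z(H-v).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list} for $0<\eps<1$]
In this range $1/(1+\eps)+\eps/2<1$, so we can fix $a>1/(1+\eps)$ and $b>\eps/2$ with $a+b<1$. Take $t(v)=a\log D(v)$ and $\ell(v)=\delta^b$.

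Consider a vertex $v$ and write $D=D(v)$. For large $\Delta$ we have $\delta\le D\le\Delta$, and so $(\log D)^{2b/\eps}\le\delta^b\le D^b$. Hence the right-hand side of~\eqref{eq:criterion} is at most
\[
\frac{D}{a\log D}+D^{a+b}+\frac{D}{(\log D)^{2b/\eps}}=\Big(\frac1a+o(1)\Big)\frac{D}{\log D}
\]
as $D\to\infty$. Since $1/a<1+\eps$ and $D\ge\delta$, this is at most $|L(v)|$ for every $v$ once $\Delta$ is large enough. Lemma~\ref{lem:criterion} provides a colouring.
\end{proof}

Lemma~\ref{lem:criterion} also gives an explicit form of Molloy's theorem. With $t$ constant and $\ell=\sqrt{\Delta e^{-t}}$, it shows that lists of size at least
\[
\frac{\Delta}{t}+2\sqrt{\Delta e^t}
\]
suffice, for every $\Delta\ge1$ and $t>0$. For $t=\log\Delta-4\log\log\Delta$ this is $(1+o(1))\Delta/\log\Delta$.

\section{Colouring with locally bounded colours}
\label{sec:small}

The cutoff in Section~\ref{sec:list} depends on $\Delta$ only through the last term of~\eqref{eq:criterion}, which is large when $v$ has many neighbours of much smaller degree. In Theorem~\ref{thm:small} the lists are ours to choose, and we can make the lists of such neighbours disjoint from that of $v$.

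\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $f(v)=D(v)/\log D(v)$, and let $L(v)$ be the set of integers $j$ with $\eps f(v)/2<j\le(1+\eps)f(v)$. Then $|L(v)|\ge(1+\eps/2)f(v)-1$. Let $G'$ be obtained from $G$ by deleting every edge whose ends have disjoint lists. A proper colouring of $G'$ from these lists is also proper in $G$. Every edge $uv$ of $G'$ satisfies $f(u)\ge\gamma f(v)$, where $\gamma=\eps/(2+2\eps)$.

Fix $a>1/(1+\eps/2)$ and $b>0$ with $a+b<1$, and take $t(v)=a\log D(v)$ and $\ell(v)=f(v)^b$, with $D$ and $f$ still defined by the degrees in $G$. For the graph $G'$, the right-hand side of~\eqref{eq:criterion} is at most
\[
\frac{f(v)}{a}+D(v)^{a+b}+\frac{D(v)}{(\gamma f(v))^b}=\Big(\frac1a+o(1)\Big)f(v)
\]
as $D(v)\to\infty$. This is at most $|L(v)|$ if $\delta$ is large enough in terms of $\eps$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{A doubly logarithmic minimum degree condition}
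\label{sec:loglog}

For arbitrary lists we reduce the last term of~\eqref{eq:criterion} in another way. Let $F(G,v)$ be the number of colourings of $G-v$ that leave exactly one colour available at $v$. The first inequality below says that only neighbours with one available colour need to be paid for in full. The second will show that a vertex of low degree is very rarely in this position.

\begin{lemma}\label{lem:frozen}
Let $v$ be a vertex of a triangle-free graph $G$, let $t>0$, and put $s=|L(v)|-\deg(v)/t$. Then
\begin{align}
e^tZ(G)&\ge sZ(G-v)-\sum_{u\in N(v)}\Big(\frac{Z(G-v-u)}{t}+F(G-v,u)\Big),\label{eq:refined}\\
F(G,v)&\le|L(v)|\exp(1-se^{-t})\sum_{S\subseteq N(v)}(2e^{-t})^{|S|}Z(G-v-S).\label{eq:frozen}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities are linear, so again we count only extensions of a fixed colouring $c$ of $G-N[v]$. We keep the notation from the proof of Lemma~\ref{lem:linear}. If $M=0$ then both are trivial, so assume $M>0$.

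Each $p_{ux}$ is either equal to $1$ or at most $1/2$, and $1-p\ge e^{-p-p^2}$ for $0\le p\le1/2$. Hence
\[
e^tq_x\ge1-\frac1t\sum_u(p_{ux}+p_{ux}^2)-|\{u:p_{ux}=1\}|,
\]
since the left-hand side is at least $1$ whenever the right-hand side is positive. Summing over $x\in L(v)$ gives
\[
e^t\sum_xq_x\ge s-\frac1t\sum_u\frac1{m_u}-|\{u:m_u=1\}|.
\]
The contribution of $c$ to $F(G-v,u)$ is $M$ if $m_u=1$ and $0$ otherwise, so multiplying by $M$ proves~\eqref{eq:refined}.

For~\eqref{eq:frozen}, extend $c$ to $G-v$ uniformly at random, and let $B_u$ be the set of colours in $L(v)$ that clash with the colour of $u$. The sets $B_u$, $u\in N(v)$, are independent, each has at most one element, and $\Pr(x\in B_u)=p_{ux}$. We need a negative correlation property, as in~\cite{Mol19}: for $X\subseteq L(v)$,
\begin{equation}\label{eq:negative}
\Pr\Big(X\subseteq\bigcup_uB_u\Big)\le\prod_{x\in X}(1-q_x).
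\end{equation}
To prove it, replace the sets $B_u$ one at a time by sets that contain each $x$ independently with probability $p_{ux}$. When replacing $B_u$, condition on the other sets. If they miss at most one element of $X$, then the probability of covering $X$ is unchanged. If they miss two or more, then it was $0$ before the replacement. So this probability never decreases, and at the end it equals the right-hand side of~\eqref{eq:negative}.

Apply~\eqref{eq:negative} to each $X$ that omits exactly one colour of $L(v)$. By the union bound, the probability that exactly one colour is available at $v$ is at most
\[
|L(v)|\exp\Big(1-\sum_xq_x\Big)\le|L(v)|\exp(1-se^{-t})\prod_u\Big(1+\frac{2e^{-t}}{m_u}\Big),
\]
where we used~\eqref{eq:star} and the bound $e^z\le1+2z$ for $0\le z\le1$. Multiply by $M$ and expand the product. Since $c$ has $M/\prod_{u\in S}m_u$ extensions to $G-v-S$, we obtain~\eqref{eq:frozen}.
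\end{proof}

We bound the sum in~\eqref{eq:frozen} by using the induction hypothesis once for each vertex of $S$. Hurley and Pirot~\cite{HP23} control many short lists at once in the same manner.

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Since $1/(1+\eps)+1/K<1$, we can fix $a>1/(1+\eps)$ and $b>1/K$ with $a+b<1$. Let $\eta=(1+\eps-1/a)/2>0$ and $t(v)=a\log D(v)$. All estimates below hold for $\Delta$ large enough in terms of these constants. In particular $\delta\le D(v)\le\Delta$. By discarding colours we may assume that $|L(v)|=\lceil(1+\eps)D(v)/\log D(v)\rceil\le D(v)$. When Lemma~\ref{lem:frozen} is applied with $t=t(v)$ to a vertex $v$ of any induced subgraph of $G$, we have
\[
e^t=D(v)^a\qquad\text{and}\qquad s\ge\frac{2\eta D(v)}{\log D(v)}.
\]

It is enough to show that $Z(H)\ge D(v)^bZ(H-v)$ for all induced subgraphs $H$ and all $v\in V(H)$. We use induction on $|V(H)|$, so the statement holds for $J=H-v$ and its induced subgraphs. We first claim that
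\begin{equation}\label{eq:rare}
F(J,u)\le\frac{Z(J)}{(\log\Delta)^2}\qquad\text{for all }u\in V(J).
\end{equation}
Write $D=D(u)$. If $D^b\ge(\log\Delta)^2$, then~\eqref{eq:rare} follows from $F(J,u)\le Z(J-u)\le D^{-b}Z(J)$. Otherwise $\log D\le(2/b)\log\log\Delta\le\eta\delta^b/2$, because $bK>1$. Apply~\eqref{eq:frozen} to $J$ and $u$. By induction $Z(J-u-S)\le\delta^{-b|S|}Z(J-u)\le\delta^{-b|S|}Z(J)$, so the sum over $S$ is at most
\[
(1+2D^{-a}\delta^{-b})^{D}Z(J)\le\exp\Big(\frac{\eta D^{1-a}}{\log D}\Big)Z(J).
\]
As $1-a>b$, it follows that
\[
F(J,u)\le D\exp\Big(1-\frac{\eta D^{1-a}}{\log D}\Big)Z(J)\le\exp(-D^b)Z(J).
\]
Since $D^b\ge\delta^b\ge2\log\log\Delta$, this proves~\eqref{eq:rare}.

Now write $D=D(v)$ and apply~\eqref{eq:refined} to $H$ and $v$. Using $Z(J-u)\le\delta^{-b}Z(J)$ and~\eqref{eq:rare}, we get
\begin{align*}
D^aZ(H)&\ge\Big(\frac{2\eta D}{\log D}-\frac{D}{a\delta^b\log D}-\frac{D}{(\log\Delta)^2}\Big)Z(J)\\
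&\ge\frac{\eta D}{\log D}Z(J)\ge D^{a+b}Z(J),
\end{align*}
which completes the induction.
\end{proof}

Finally, for any fixed $\eps>0$ and $K>1+1/\eps$, we have $(192\log\Delta)^{2/\eps}\ge(\log\log\Delta)^K\ge e$ when $\Delta$ is large, and $z/\log z$ is increasing for $z\ge e$. Hence Theorem~\ref{thm:loglog} implies Theorem~\ref{thm:list} for every $\eps>0$.

\begin{thebibliography}{99}

\bibitem{Ber19}
A.~Bernshteyn.
The Johansson--Molloy theorem for DP-coloring.
\emph{Random Structures Algorithms}, 54:653--664, 2019.

\bibitem{BBCK23}
A.~Bernshteyn, T.~Brazelton, R.~Cao, and A.~Kang.
Counting colorings of triangle-free graphs.
arXiv:2109.13376, 2021.

\bibitem{BKNP22}
M.~Bonamy, T.~Kelly, P.~Nelson, and L.~Postle.
Bounding $\chi$ by a fraction of $\Delta$ for graphs without large cliques.
\emph{J. Combin. Theory Ser. B}, 157:263--282, 2022.

\bibitem{DJKP20}
E.~Davies, R.~de Joannis de Verclos, R.~J. Kang, and F.~Pirot.
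Colouring triangle-free graphs with local list sizes.
arXiv:1812.01534, 2018.

\bibitem{DKPS20}
E.~Davies, R.~J. Kang, F.~Pirot, and J.-S. Sereni.
Graph structure via local occupancy.
arXiv:2003.14361, 2020.

\bibitem{DP18}
Z.~Dvo\v{r}\'ak and L.~Postle.
Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8.
\emph{J. Combin. Theory Ser. B}, 129:38--54, 2018.

\bibitem{HL72}
O.~J. Heilmann and E.~H. Lieb.
Theory of monomer-dimer systems.
\emph{Comm. Math. Phys.}, 25:190--232, 1972.

\bibitem{HP21}
E.~Hurley and F.~Pirot.
Colouring locally sparse graphs with the first moment method.
arXiv:2109.15215, 2021.

\bibitem{HP23}
E.~Hurley and F.~Pirot.
Uniformly random colourings of sparse graphs.
arXiv:2303.15367, 2023.

\bibitem{Joh96}
A.~Johansson.
Asymptotic choice number for triangle-free graphs.
Unpublished manuscript, 1996.

\bibitem{Mar21}
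A.~Martinsson.
A simplified proof of the Johansson--Molloy theorem using the Rosenfeld counting method.
arXiv:2111.06214, 2021.

\bibitem{Mol19}
M.~Molloy.
The list chromatic number of graphs with small clique number.
\emph{J. Combin. Theory Ser. B}, 134:264--284, 2019.

\bibitem{Ros20}
M.~Rosenfeld.
Another approach to non-repetitive colorings of graphs of bounded degree.
\emph{Electron. J. Combin.}, 27(3), 2020.

\bibitem{WW22}
I.~M. Wanless and D.~R. Wood.
A general framework for hypergraph coloring.
\emph{SIAM J. Discrete Math.}, 36:1663--1677, 2022.

\end{thebibliography}

\end{document}
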